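# The free boundary of a non-convex Hamilton–Jacobi equation with gradient constraint: rectifiable in the plane, fractal in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the interface between the Brownian and the eikonal regions for solutions of $\min(-\Delta u-1,|Du|-1)=0$. Chang-Lara and Pimentel raised the question of its rectifiability, and we answer it in every dimension. In the plane, the free boundary of every viscosity solution is rectifiable. In each dimension $n\ge3$ there is a $C^{1,1}$ solution whose free boundary has Hausdorff dimension larger than $n-1$. In all cases the dimension is at most $n-\gamma_n$, where $\gamma_n>0$ depends only on $n$.

*MSC:* 35R35; 35F21; 49L25; 28A75. *Keywords:* gradient constraints; free boundaries; rectifiability.

## 1. Introduction

We consider viscosity solutions of
$$\min(-\Delta u-1,\ |Du|-1)=0\quad\text{in }\Omega, \tag{1.1}$$
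where $\Omega\subset\mathbb R^n$ is open and $n\geq2$. We prove that the associated free boundary is always rectifiable if $n=2$, and that it can be a fractal if $n\geq 3$.

Equation (1.1) was introduced by Chang-Lara and Pimentel [12] to describe an exit-time game. One player wants to delay the exit of a particle from $\Omega$. At each instant this player either lets the particle diffuse or lets the opponent steer it at unit speed. It is proved in [12] that solutions are locally Lipschitz and that $|Du|$ is continuous. The two choices correspond to the *Brownian region* and the *eikonal region*,
$$\mathcal B=\{|Du|>1\},\qquad \mathcal E=\{|Du|=1\},$$
and the strategy switches on the free boundary $\Gamma=\partial\mathcal B\cap\Omega$.

The description of $\Gamma$ is proposed in [12] as the next step of the theory. It is suggested there that semi-concavity of $u$ would lead to the rectifiability of $\Gamma$, by analogy with the singular set of the eikonal equation [17]. We are not aware of any previous result on the size of $\Gamma$.

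For an *upper* bound on the gradient, the problem goes back to Evans [13]; free boundaries of this type were analyzed, for instance, in [9, 22]. A *lower* bound places (1.1) among the equations that are elliptic only where the gradient is large [15]. The function $|Du|^2-1$ has features of both the obstacle problem [7, 8] and the dam problem [1]. For a class of problems containing the latter, porosity of the free boundary was recently obtained by Lyaghfouri [16]. There the transport field is prescribed. Here it is the unknown field $Du$, which may be discontinuous, and the transported quantity is only a measure.

We call a set *rectifiable* if countably many Lipschitz hypersurfaces cover it up to an $\mathcal H^{n-1}$-null set. Our main results are the following.

**Theorem 1.1 (Rectifiability in the plane).** *Let $n=2$ and let $u\in C(\Omega)$ be a viscosity solution of (1.1). Then $\Gamma$ is rectifiable.*

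**Theorem 1.2 (Fractal free boundaries).** *For every $n\geq3$ there are a ball $\Omega\subset\mathbb R^n$ and a solution $u\in C^{1,1}(\Omega)$ of (1.1) such that $\dim_{\mathcal H}\Gamma>n-1$.*

**Theorem 1.3 (Dimension bound).** *There is $\gamma_n>0$, depending only on $n$, such that $\dim_{\mathcal H}\Gamma\le n-\gamma_n$ for every viscosity solution of (1.1).*

These statements concern the whole topological free boundary. Theorem 1.2 shows in particular that semi-concavity does not imply rectifiability when $n\geq3$. The results are local: the example is not required to vanish on $\partial\Omega$. We do not claim that the length of $\Gamma$ is locally finite in the plane.

The proof of Theorem 1.1 rests on a conservation law. The measure $-\Delta u-1$ is created in $\mathcal E$, is transported along the gradient lines of $u$, and is absorbed on $\Gamma$ by the flux of $|Du|$. This balance prevents $\mathcal B$ from forming long fingers. It yields a cone condition at almost every point where certain subharmonic functions grow sublinearly. The remaining points are handled by the theorem of Azzam, Hofmann, Martell, Mayboroda, Mourgoglou, Tolsa and Volberg on harmonic measure [3].

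In $\mathbb R^3$ there are two directions transversal to the characteristics. We corrugate the interface in each of them alternately, and gain a fixed factor of area at every step. The scheme is in the spirit of Wolff's snowflakes [23]. It is known that rough data produce rough free boundaries in the obstacle problem [5]. Our difficulty is that the obstacle must solve the eikonal equation, so that its Laplacian cannot oscillate along characteristics.

Section 2 collects examples and preliminary facts. Theorem 1.1 is proved in Section 3, and Theorems 1.2 and 1.3 in Section 4.

## 2. Preliminaries

### 2.1. Examples and scaling

**Example 1 (Characteristics that start on $\Gamma$).** Let $u=-|x|$ in $B_{n-1}$, continued outside in a $C^1$ fashion by a radial solution of $-\Delta u=1$. Then $\Gamma=\partial B_{n-1}$, and $|Du|-1$ vanishes quadratically there. Thus $\Gamma$ need not meet the singular set of $u$.

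**Example 2 (Shocks).** For $u=-|x_1|-x_1^2/2$ we have $\mathcal E=\Gamma=\{x_1=0\}$, and $-\Delta u-1$ is a singular measure.

In the example of Theorem 1.2, the characteristics end on $\Gamma$. The proof of Theorem 1.1 has to allow all three behaviors to accumulate at one point.

The scaling $r^{-1}u(rx)$ extends our theorems to $\min(-\Delta u-r,|Du|-1)=0$ for every $r>0$. We do not treat $r=0$.

### 2.2. Non-degeneracy

**Theorem 2.1 ([12]).** *A viscosity solution of (1.1) is locally Lipschitz, and $|Du|$ agrees a.e. with a continuous function, which is at least $1$. Moreover, $u\in C^1(\mathcal B)$.*

The last assertion is contained in the proof of the main theorem of [12]. It follows that $-\Delta u=1$ in $\mathcal B$. We set
$$\mu=-\Delta u-1,\qquad w=\tfrac12(|Du|^2-1).$$
Then $\mu$ is a non-negative measure supported in $\mathcal E$, and $\Delta w=|D^2u|^2\geq1/n$ in $\mathcal B$. Hence $w$ is subharmonic in $\Omega$ and belongs to $H^1_{\rm loc}$. Comparison with a paraboloid gives
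$$\sup_{B_\rho(x)}w\geq\frac{\rho^2}{2n^2}\qquad\text{if }x\in\overline{\{w>0\}}\text{ and }B_\rho(x)\Subset\Omega. \tag{2.1}$$
If $T$ is open, then $w\mathbf 1_T$ is also subharmonic and satisfies (2.1), in any region where $w$ vanishes on $\partial T$.

### 2.3. Subharmonic functions and rectifiability

We refer to [20] for planar potential theory. Let $v\geq0$ be subharmonic in $B_{2\rho}\subset\mathbb R^2$. A cut-off argument and Jensen's formula give
$$\Delta v(B_\rho)\le C\sup_{B_{2\rho}}v,\qquad\text{and}\qquad \sup_{B_\rho}v\le C\int_0^{2\rho}\Delta v(B_s)\frac{ds}{s}\ \text{ if }v(0)=0. \tag{2.2}$$
If $v$ vanishes on a disc of radius $\vartheta\rho$ contained in $B_\rho$, then
$$\sup_{B_\rho}v\le C_\vartheta\,\Delta v(B_{2\rho}). \tag{2.3}$$
To see this, average the Riesz decomposition of $v$ over that disc, and apply Harnack's inequality to the harmonic part.

We use two standard facts in the plane; see [2, Section 2.9].

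* **(R1)** If $\nu$ is a Radon measure, the set where $\limsup_{\rho\to0}\nu(B_\rho(x))/\rho>0$ has $\sigma$-finite $\mathcal H^1$ measure. Its $\nu$-null Borel subsets are $\mathcal H^1$-null.
* **(R2)** If each $x\in A$ is the vertex of a truncated cone $x+\{(t,y):|t|<y<\rho_x\}$ disjoint from $A$, then $A$ is rectifiable.

We also need [3, Theorem 1.1(b)]: *if $\omega$ is the harmonic measure of a connected open set $U\subsetneq\mathbb R^2$, and $K\subset\partial U$ satisfies $\mathcal H^1(K)<\infty$ and $\mathcal H^1|_K\ll\omega$, then $K$ is rectifiable.*

**Lemma 2.2.** *Let $v\geq0$ be continuous and subharmonic in an open subset of $\mathbb R^2$. The set of zeros $x$ of $v$ with $\limsup_{\rho\to0}\rho^{-1}\sup_{B_\rho(x)}v>0$ is rectifiable.*

*Proof.* By (2.2) and (R1), this Borel set has $\sigma$-finite length. If it is not rectifiable, it contains a purely unrectifiable compact set $K$ of small diameter with $0<\mathcal H^1(K)<\infty$. Such a set is non-polar and totally disconnected, so $\mathbb R^2\setminus K$ is connected.

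Let $g$ be the Green function of $\mathbb R^2\setminus K$ with a distant pole. Near $K$ it extends to a subharmonic function with $\Delta g=\omega$, and it vanishes on $K$ outside a polar set. The maximum principle gives $v\le Cg$ near $K$. By (2.2), $\omega$ has positive upper density $\mathcal H^1$-a.e. on $K$. Then $\mathcal H^1|_K\ll\omega$ by (R1), so $K$ is rectifiable, a contradiction. ∎

## 3. Rectifiability in the plane

Throughout this section $n=2$, and
$$W=\log|Du|,\qquad X=\frac{Du}{|Du|^2},\qquad \lambda=(\Delta w)|_{\mathcal E}\geq0.$$
The functions $W$ and $w$ are locally comparable. Every smooth function $v$ without critical points satisfies
$$D\log|Dv|-\Delta v\,\frac{Dv}{|Dv|^2}=D^\perp\arg Dv,\qquad D^\perp=(-\partial_2,\partial_1). \tag{3.1}$$
We take the divergence of (3.1) for $u$ in $\mathcal B$. On $\mathcal E$ we use the chain rule $\Delta W=e^{-2W}\Delta w-2|DW|^2$, and the fact that $DW=0$ a.e. there. This gives
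$$\Delta W=(e^{-2W}+2X\cdot DW)\mathbf 1_{\mathcal B}+\lambda. \tag{3.2}$$

### 3.1. Semi-concavity with a modulus

The exponents in the next lemma are not important. The passage from a Hölder continuous right-hand side in an eikonal equation to semi-concavity is known; compare [10].

**Lemma 3.1.** *Locally, $W\in C^{0,1/3}$ and $u(x+h)+u(x-h)-2u(x)\le C|h|^{8/7}$.*

*Proof.* Consider small discs centered at a point of $\mathcal E$. Since $DW\in L^2_{\rm loc}$, the first term in (3.2) has total variation $O(s)$ in $B_s$. If $\partial B_s\subset\mathcal B$, integrating the normal component of (3.1) over this circle gives $\lambda(B_s)+O(s)\in2\pi\mathbb Z$. By (2.2), $\lambda(B_s)$ is uniformly small, so $\lambda(B_s)\le Cs$.

Hence $\lambda(B_\rho)\le C\rho^{1/3}$ if $\partial B_s\subset\mathcal B$ for some $s\in[\rho,\rho^{1/3}]$. Otherwise $w$ has a zero on each of these circles. Beurling's projection theorem then gives $w\le C\rho^{1/3}$ in $B_{2\rho}$, and (2.2) gives the same bound on $\lambda$. By Jensen's formula for $W$ and the subharmonicity of $w$, we obtain $W\le C\operatorname{dist}(\cdot,\mathcal E)^{1/3}$. Interior gradient estimates for (3.2) in $\mathcal B$ prove the first assertion.

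Now fix $x$ and $R\geq2|h|$, and let $a=\inf_{B_{2R}(x)}e^W$. Since $|Du|\geq a$ in the viscosity sense in this disc, there is $z\in\partial B_R(x)$ with $u(x)\geq u(z)+aR$. Also
$$u(x\pm h)\le u(z)+(a+CR^{1/3})|x\pm h-z|.$$
The second difference is therefore at most $C(R^{4/3}+|h|^2/R)$. Take $R=|h|^{6/7}$. ∎

Thus $u$ is locally semi-concave with a power modulus, and the following facts are available [11, Chapters 2–4]. The superdifferential $D^+u$ is upper semicontinuous and is the convex hull of the limiting gradients. The one-sided derivative of $u$ in a direction $\xi$ is $\min_{p\in D^+u}p\cdot\xi$. The set where $u$ is not differentiable is rectifiable.

It therefore suffices to study $\Gamma$ near a point of differentiability. We rotate so that $Du=e_1$ there, write $x=(t,y)$, and call $t$ *time*. Let $\varepsilon\le1/100$ be an absolute constant, to be fixed after Lemma 3.5. Choose an open square $Q$ centered at the point, of side $\rho_0\le1/8$, such that
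$$D^+u\subset B_\varepsilon(e_1)\quad\text{in }10Q\Subset\Omega.$$
We will prove that $\Gamma\cap Q$ is rectifiable.

### 3.2. Trajectories and the conservation law

A *trajectory* is a Lipschitz function $y=\gamma(t)$, identified with its graph, such that
$$\dot\gamma(t)\in\{p_2/p_1:\ p\in D^+u(t,\gamma(t))\}\quad\text{for a.e. }t.$$
Trajectories have slope at most $2\varepsilon$. They exist through every point, forward and backward in time, and they are stable under uniform limits [14]. They are also stable under concatenation, maxima and minima.

**Lemma 3.2.** *(a) A Lipschitz graph is a trajectory if it is tangent to $Du$ at almost all of its points where $u$ is differentiable.*

*(b) Let $\gamma_1\le\gamma_2$ be trajectories on $[s,t]$, let $T$ be the closed region between them, and let $J(\tau)=\int_{\gamma_1(\tau)}^{\gamma_2(\tau)}\partial_tu(\tau,y)\,dy$, where $Du$ is taken to be the pointwise limit of its mollifications. Then*
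$$0\le J(s)-J(t)\le|T|+\mu(T).$$

*Proof.* Let $u_\delta$ be a radial mollification of $u$. Since $u$ has a unique blow-up at each point, $Du_\delta$ converges everywhere to some $\bar p\in D^+u$.

Let $\gamma$ be Lipschitz. For a.e. $t$, both $\gamma$ and $u(t,\gamma(t))$ are differentiable, so $p\cdot(1,\dot\gamma)$ is constant for $p\in D^+u$. If $u$ is not differentiable at such a point, then $D^+u$ is a chord of the unit circle orthogonal to $(1,\dot\gamma)$. In that case $\bar p$ is the midpoint of the chord, which is parallel to $(1,\dot\gamma)$. This proves (a), and shows that trajectories are a.e. tangent to $\bar p$.

For (b), apply the divergence theorem to $Du_\delta$ in $T$. The fluxes through $\gamma_1$ and $\gamma_2$ tend to zero by dominated convergence. ∎

By (b), **trajectories are unique forward in time, and the forward flow between vertical lines is $2$-Lipschitz.** Let $\Sigma$ be the union of the forward trajectories issued from the rational points of $5Q$. It is rectifiable. A point of $Q\setminus\Sigma$ has only one backward trajectory of duration $\rho_0$, because two distinct ones would enclose a rational point.

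For $x\in\mathcal E\cap Q$, let $\ell(x)$ be the largest $L\le\rho_0$ such that some trajectory ending at $x$ lies in $\mathcal E$ during its last $L$ units of time. The function $\ell$ is upper semicontinuous.

Next we apply (3.1) to $u_\delta$ and let $\delta\to0$ along a subsequence. We obtain
$$DW+X+M=D^\perp\arg Du, \tag{3.3}$$
where $M$ is the weak limit of $(-\Delta u_\delta-1)Du_\delta/|Du_\delta|^2$. We have $M=\bar X\mu$ with $|\bar X-e_1|\le2\varepsilon$. By the upper semicontinuity of $D^+u$, we also have $\bar X=Du$ at $\mu$-a.e. point of differentiability. Since $\operatorname{div}X=-e^{-2W}-\mu-2X\cdot DW$, equations (3.2) and (3.3) give the conservation law
$$\operatorname{div}M=\mathbf 1_{\mathcal E}+\mu-\lambda. \tag{3.4}$$

**Lemma 3.3 (Decomposition into arcs).** *There is a finite measure $\pi$ on pieces of trajectories contained in $\mathcal E$, called arcs, with the following properties in $5Q$. The initial and the final points of the arcs have distributions*
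$$\pi_0=(\mathbf 1_{\mathcal E}+\mu-\lambda)^+,\qquad\pi_1=(\mathbf 1_{\mathcal E}+\mu-\lambda)^-.$$
*Moreover, $\mu(A)\le2\int|\{t:(t,\gamma(t))\in A\}|\,d\pi(\gamma)$ for every Borel set $A$.*

*Proof.* We use Smirnov's theorem [21, Theorem C]; see also [18]. It says that an acyclic finite vector measure, whose divergence is a finite measure, is a superposition of oriented simple curves without cancellation of mass. The initial and final points of the curves are distributed as the positive and negative parts of the divergence.

We apply it to $\zeta M$, where $\zeta\in C_c^\infty(10Q)$ is non-negative and equals $1$ in $5Q$. This measure is acyclic. Indeed, the first component of a divergence-free part of it is non-negative, controls its total variation, and has integral zero. Since there is no cancellation, almost every curve lies in $\mathcal E$ and is a.e. tangent to $\bar X$. It is a trajectory by Lemma 3.2(a). The last assertion follows from $M_1\geq\mu/2$. ∎

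**Lemma 3.4.** *Let $x=(t_0,y_0)\in Q$ and $L\le\rho_0$. Suppose that all trajectories through $x$ lie in $\mathcal B$ at a common time $s_0\in(t_0-L,t_0]$. Then $\mu\le32L\,dx$ near $x$.*

*Proof.* We may assume $s_0<t_0$. By compactness, the hypothesis holds with the same $s_0$ in a neighborhood of $x$. Let $\{t\}\times I$ be a closed segment in this neighborhood. Let $T$ be the union of the trajectories on $[s_0,t]$ that end on it; this is the closed region between two trajectories.

Let $m(s)$ be the mass of the arcs that are in $T$ at time $s$. These arcs start in $T$, because the initial section of $T$ lies in $\mathcal B$. Hence
$$m(s)\le|T|+\mu(T\cap\{\text{time}\le s\})\le|T|+2\int_{s_0}^sm.$$
Since $L\le1/8$, Gronwall's lemma gives $m\le2|T|$ and $\mu(T)\le|T|$. By Lemma 3.2(b),
$$|T|\le2LJ(s_0),\qquad J(s_0)-J(t)\le2|T|\le\tfrac12J(s_0).$$
Thus $J(s_0)\le4|I|$ and $m(t)\le16L|I|$. Integrating in $t$ completes the proof. ∎

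### 3.3. Channels

Let $T=\{a<t\le b,\ \gamma^-(t)<y<\gamma^+(t)\}$, where $\gamma^\pm$ are trajectories. We call $T$ a *channel* if its *walls* $\gamma^\pm$ lie in $\mathcal E$. We say that $T$ has a *base of length $L$* if $w=0$ in $T\cap\{t\le a+L\}$. For a channel with a base, $w\mathbf 1_T$ is subharmonic in $\{t<b\}$ and attains its maximum at time $b$. We record three estimates.

First, let $v\geq0$ be subharmonic in $\{|t-t_1|<8h\}$. Suppose it vanishes outside the region between two trajectories whose distance at time $t_1$ is at most $2h$. The mean value inequality on discs of radius $8h$ gives
$$v(t_1,\cdot)\le\tfrac14\sup v. \tag{3.5}$$

Second, let $T$ be a channel with a base, of width at most $h$ at time $b$. Testing $\Delta(w\mathbf 1_T)$ with a cut-off function of $t$ gives
$$\lambda(T\cap\{t\le b-h\})\le C\sup_Tw. \tag{3.6}$$

Third, let $T$ have a base of length $L$; it need not be a channel. Let $I$ be the set of points of its final section that are not reached by any trajectory lying in $\mathcal E$ throughout $[a,b]$. Then
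$$L|I|\le2\lambda(T). \tag{3.7}$$
Indeed, the points of the base that flow into $I$ have area at least $L|I|/2$, and $\pi_0\geq dx$ in the interior of $\mathcal E$. The trajectories of these points stay in $T$ and meet $\mathcal B$. So the arcs that start at them end in $T$, and $\pi_1\le\lambda$.

**Lemma 3.5 (Closing of channels).** *There is an absolute constant $C_0\geq1$, independent of $\varepsilon$, with the following property. Let $T$ be a channel with a base of length $L$ and width at most $h$ at its final time $b$. Let $S=\sup_Tw$. Then*
$$w=0\quad\text{in }T\cap\{t\le b-C_0(h+S/L)\}.$$

*Proof.* Let $z\in T\cap\mathcal B$ have time $t_z$. Label trajectories by their height at time $a$, and fix the label of a trajectory through $z$. For $t\in[t_z,b]$, the labels whose trajectories meet $\mathcal B$ during $[a,t]$ form an open set. Take its component containing the fixed label. The two endpoints of this component determine a channel $T^t\subset T$ with final time $t$.

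These channels increase with $t$ and contain $z$. Let $h(t)$ be the final width of $T^t$, and let $S(t)=\sup_{T^t}w\geq w(z)$. Suppose that $t'=t-8h(t)\geq t_z$. Then (3.5), (3.7) and (3.6) give
$$S(t')\le\tfrac14S(t),\qquad Lh(t')\le2\lambda(T^{t'})\le CS(t).$$
Set $t_0=b$ and $t_{k+1}=t_k-8h(t_k)$. As long as $t_k\geq t_z$, we have $S(t_k)\le4^{-k}S$ and $b-t_{k+1}\le C_0(h+S/L)$. If $t_z\le b-C_0(h+S/L)$, the iteration never stops, which contradicts $w(z)>0$. ∎

We now fix $\varepsilon=1/(400(2C_0+1))$, and write
$$\sigma_\rho=[-\rho,\rho]\times\{\rho\},\qquad R_\rho=[-\rho,\rho]\times[\rho/4,\rho/2].$$
Both of our cone conditions will come from a set $\mathcal A\subset\mathcal E$ such that
$$\mathcal A\cap\sigma_\rho\neq\emptyset\ \Longrightarrow\ R_\rho\subset\mathcal A\qquad\text{for all small }\rho. \tag{3.8}$$
Since $\sigma_{\rho/2}\subset R_\rho$, this implication can be iterated. If $\mathcal A$ meets the cone $\{|t|<y\}$ arbitrarily close to $0$, then a truncation of this open cone lies in $\mathcal E$ and is disjoint from $\Gamma$. So in all cases, (3.8) implies that *a truncation of $\{|t|<y\}$ is disjoint from $\mathcal A\cap\Gamma$.*

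**Proposition 3.6.** *Let $L>0$ and $\Gamma_L=\{x\in\Gamma\cap Q:\ell(x)\geq4L\}$. Suppose that $x_0\in\Gamma_L\setminus\Sigma$ and $w(x)=o(|x-x_0|)$. Then a truncation of $x_0+\{|t|<y\}$ is disjoint from $\Gamma_L$.*

*Proof.* Let $x_0=0$, and suppose that $z_k\in\Gamma_L\cap\{|t|<y\}$ tend to $0$. Let $\gamma_0$ be the trajectory through $0$. Let $\gamma_k$ be a trajectory through $z_k$ that lies in $\mathcal E$ from time $-3L$ until it reaches $z_k$. Forward uniqueness gives $\gamma_k\geq\gamma_0$. Since $0\notin\Sigma$, we have $\gamma_k\to\gamma_0$ uniformly.

By (2.1) and the continuity of $w$, we can fix $k$ such that $w=0$ between $\gamma_0$ and $\gamma_k$ for $-2L\le t\le-L$. Let $\mathcal A$ be the set of points reached by trajectories that start between $\gamma_0$ and $\gamma_k$ at time $-2L$ and remain in $\mathcal E$. It contains $z_j$ for large $j$, so it suffices to prove (3.8).

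Let $\gamma$ be a trajectory that reaches a point of $\mathcal A\cap\sigma_\rho$ in this way, and let $b=(2C_0+1)\rho$. On $[-b,b]$, trajectories oscillate by at most $\rho/100$. Let $T$ be the region between $\gamma_0$ and $\gamma$ over $(-2L,b]$. It has a base of length $L$, and it is a channel up to time $-\rho$. Using (3.6) for $t\le-3\rho$ and (2.2) for the rest, we get $\lambda(T)=o(\rho)$.

By (3.7), the final section of $T$ lies in $\mathcal A$ up to a set of length $o(\rho)$. Choose two of its points in $\mathcal A$, one below height $\rho/8$ and one above height $3\rho/4$. The corresponding trajectories bound a channel with a base of length $L$, in which $w=o(\rho)$. By Lemma 3.5, $w=0$ in this channel up to time $b-2C_0\rho=\rho$. Hence $R_\rho\subset\mathcal A$. ∎

### 3.4. Points where characteristics start

We fix $x_1\in(\Gamma\cap Q)\setminus\Sigma$ with $\ell(x_1)=0$.

**Lemma 3.7 (Almost monotonicity).** *There is a neighborhood $D$ of $x_1$ with the following properties.*

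*(a) In $D$ we have $\mu\le dx$, $u\in C^{1,1}$ and $|D^2u|\le C$. Moreover, $DW(x)\to0$ as $x\to x_0$, whenever $x_0\in\Gamma\cap D$ and $\ell(x_0)=0$.*

*(b) There is a continuous subharmonic function $G\geq0$ in $D$, vanishing on $\mathcal E$, such that along every trajectory*
$$\frac d{dt}w(t,\gamma(t))\geq-G(t,\gamma(t)). \tag{3.9}$$

*Proof.* (a) Let $\delta>0$. Lemma 3.4 shows that $\mu\le\delta\,dx$ and $|X+M-X(x_1)|\le\delta$ near $x_1$. By (3.3), $\Delta W=-\operatorname{div}(X+M-X(x_1))$. So the mean of $W$ on a small circle of radius $\rho$, centered at a nearby point of $\mathcal E$, is at most $\delta\rho$. Since $w$ is subharmonic, $W\le C\delta\operatorname{dist}(\cdot,\mathcal E)$.

Interior estimates for (3.2) give $|DW|\le C\delta$ near $x_1$, and then (3.3) bounds $D^2u$. We choose $D$ so that these bounds hold and $|DW|\le1/10$. Trajectories are unique in both directions in $D$, so the same argument applies at $x_0$.

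(b) We first claim that
$$\liminf_{\mathcal B\ni x'\to x}Du\cdot DW(x')\geq0\qquad\text{for all }x\in\Gamma\cap D. \tag{3.10}$$
Suppose that the lower limit is $-m<0$, attained along points $z_k$. Let $s_k=\operatorname{dist}(z_k,\mathcal E)$ and $e=Du(x)$. Along a subsequence, $W(z_k+s_k\,\cdot)/s_k\to W_\infty\geq0$ locally uniformly, and $\mu(z_k+s_k\,\cdot)\to\mu_\infty\geq0$ weakly-$*$. By (3.2) and (3.3),
$$-\partial_e\mu_\infty=\Delta W_\infty\geq0.$$
In $B_1\cup\{W_\infty>0\}$ the convergence is locally $C^1$. There $\partial_eW_\infty\geq-m$, with equality at $0$.

Since $\mu_\infty$ vanishes in $B_1$ and is non-increasing in the direction $e$, it vanishes in the half-strip $B_1+\mathbb R_+e$. In this half-strip $W_\infty$ is harmonic and non-constant, hence positive. The strong maximum principle gives $\partial_eW_\infty\equiv-m$ there. This is impossible for a positive function, and (3.10) follows.

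We now use complex notation in $\mathcal B\cap D$. Let $F=2u_z$. Then $F_{\bar z}=-1/2$, and $g=F_z$ is holomorphic and bounded. Define
$$p=4\bar FW_z=2g\bar F/F-1.$$
Then $|p|\le1/2$ and $\operatorname{Re}p=2Du\cdot DW$. The function $\log|1+p|=\log|2g|$ is harmonic. The gradient and the Laplacian of $\bar F/F$ are bounded, because $F$ is harmonic and Lipschitz. Consequently $|\Delta p|\le C(|Dp|+1)$.

The function $\frac12\log(1+|p|^2)$ is uniformly convex for $|p|\le1/2$. Therefore
$$\phi:=\tfrac12\log(1+|p|^2)-\log|1+p|=-\tfrac12\log\Big(1+\frac{2\operatorname{Re}p}{1+|p|^2}\Big)$$
satisfies $\Delta\phi\geq c|Dp|^2-C(|Dp|+1)\geq-C$. Also, $\phi_+$ is comparable to $(Du\cdot DW)_-$.

Since $\Delta w\geq1/2$ in $\mathcal B$, the function $\phi_++Cw$ is subharmonic in $\mathcal B\cap D$ for large $C$. It tends to zero on $\Gamma$ by (3.10). We take for $G$ a large multiple of its extension by zero. ∎

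After shrinking $D$, we may assume that it is the image of a rectangle under the flow coordinates $\Psi(t,a)=(t,\gamma_a(t))$, and that $\Psi$ and $\Psi^{-1}$ are $2$-Lipschitz.

**Lemma 3.8 (Exit measure).** *There is a Radon measure $\nu$ in $D$, concentrated on $\mathcal E\cap\{\ell>0\}$, with the following property. Given a disc $B\subset D$, consider the labels $a$ for which a piece of $\gamma_a$ in $B$ runs from the interior of $\mathcal E$ to $\mathcal B$. These labels have measure at most $\nu(B)$.*

*Proof.* Let $q_\delta(\xi)$ be the mean of $w\circ\Psi$ over $B_\delta(\xi)$. Let $H_\delta=\min(1,q_\delta/(c\delta^2))$, with $c$ small. If $H_\delta(\xi)<1$ and $x=\Psi(\xi)$, then subharmonicity and (2.1) give $B_{\delta/8}(x)\subset\mathcal E$. In that case (2.3) applies to $G$. Together with (3.9), this gives
$$\partial_tH_\delta(\xi)\geq-C\delta^{-2}\,\Delta G(B_{4\delta}(\Psi(\xi)))\quad\text{for a.e. }\xi.$$
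The right-hand side is bounded in $L^1_{\rm loc}$. Moreover, $H_\delta$ converges pointwise to $H=1-\mathbf 1_{\operatorname{int}\mathcal E}\circ\Psi$. Hence $\partial_tH$ is a Radon measure.

For a.e. $a$, the function $H(\cdot,a)$ thus agrees a.e. with a step function, and $(\partial_tH)^+$ counts its upward jumps, integrated in $a$. Just before an upward jump the trajectory lies in the closed set $\mathcal E$, so $\ell>0$ at the jump. We let $\nu$ be the image of $(\partial_tH)^+$ under $\Psi$. ∎

The next lemma is the main step. Unlike Lemma 3.5, it does not assume that walls or a base exist.

**Lemma 3.9 (No long fingers).** *There is an absolute constant $N$ with the following property. Suppose that $0\in\Gamma\cap D$, $\ell(0)=0$ and $G(x)=o(|x|)$. Let $\rho$ be sufficiently small and $|b|\le3N\rho$. Let $\gamma^-<\gamma^+$ be trajectories with $|\gamma^\pm(0)|\le2\rho$, each of which meets $\mathcal E$ at some time in $[b,3N\rho]$. Then*
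$$w\le10^{-4}\rho^2\quad\text{between }\gamma^-\text{ and }\gamma^+\text{ at time }b-N\rho.$$

*Proof.* Put $A=10C_0+2$. We will choose $\eta\le1/8$ small, then $N$ large, and finally $\rho$ small. The constants $c$, $C$, $C_1$ do not depend on these choices.

By (3.9), $w$ decreases along trajectories at a rate at most $o(\rho)$ in $B_{10N\rho}$. By Lemma 3.7(a), distances between trajectories change by a factor $1+o(1)$ over time intervals of length $o(1)$. Suppose that the conclusion fails.

*Step 1: exponential growth.* On $\gamma^\pm$ we have $w\le\tau=o(\rho^2)$ for $b-2N\rho\le t\le b$. Apply (3.5) to $(w-\tau)_+$, restricted to the region between them. Its maximum $S_0(t)$ at time $t$ satisfies
$$S_0(t)\le\tfrac14S_0(t+24\rho)+o(\rho^2).$$
Starting from time $b-N\rho$, it therefore at least doubles in each interval of length $24\rho$. Let $a=b-N\rho/2$. Using (3.9) again, we find a trajectory $\gamma_1$ between $\gamma^\pm$ such that
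$$w\geq\Lambda\rho^2\ \text{ on }\gamma_1\text{ for }a\le t\le b,\qquad\Lambda=c\,2^{N/48}. \tag{3.11}$$
We can make $\Lambda/N$ as large as we wish.

*Step 2: a Harnack inequality.* Label trajectories by their height at time $a$. We write $[s,t]\times I$ for the region swept during $[s,t]$ by the labels in $I$. Among the labels at distance less than $10\rho$ from that of $\gamma_1$, consider those whose trajectories meet $\mathcal B$ during $[a,t]$. Let $I(t)$ be the component of this open set that contains the label of $\gamma_1$. It increases with $t$.

By Lemma 3.4, $|X+M-X(0)|\le CN\rho$ in $[t,b]\times I(t)$. Consider a subregion of diameter at most $Ch$. Subtracting a Newtonian potential, we see that $W$ differs there from a harmonic function by at most $CN\rho h$. Thus
$$w+N\rho h\ \text{ is comparable in that subregion to a positive harmonic function.} \tag{3.12}$$

Suppose that $I(b-20\rho)$ contained all labels up to $10\rho$ above that of $\gamma_1$. Apply (3.12) in the box swept by these labels during $[b-20\rho,b]$. Its lower side $\gamma_1$ has harmonic measure at least $c$ from the midpoint of $\gamma^+$, where $w=o(\rho^2)$. This gives $\Lambda\le CN$, which is false. The same argument applies below $\gamma_1$. Hence, for $t\le b-20\rho$, the trajectories of the endpoints of $I(t)$ lie in $\mathcal E$ during $[a,t]$.

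*Step 3: a nearly straight part of the finger.* There is a time $t$ such that, with $I=I(t)$, $h=|I|$ and $I'=I(t+Ah)$,
$$|I'|\le(1+\eta)h,\qquad t+2Ah\le b-20\rho.$$
To find it, set $t_0=a$ and $t_{k+1}=t_k+A|I(t_k)|$. As long as the first inequality fails, $|I(t_k)|$ grows geometrically and $t_k-a\le A|I(t_k)|/\eta$. Since $|I(t_k)|\le20\rho$, the process stops, and it does so within the required range if $N$ is large.

Let $S$ be the value of $w$ at the center of $[t,t+Ah]\times I$. By (3.9), any value of $w$ in $[t,t+Ah]\times I'$ is, up to $o(\rho h)$, a lower bound for $w$ along a whole trajectory crossing $[t+Ah,t+2Ah]\times I'$. By (3.12), this value is at most $C(w+N\rho h)$ evaluated at the center of the latter box. Harnack's inequality in $[t,t+2Ah]\times I$ then bounds it by $C(S+N\rho h)$. In view of (3.11), for large $N$ we obtain
$$S\geq c\Lambda\rho^2,\qquad w\le C_1S\ \text{ in }[t,t+Ah]\times I'. \tag{3.13}$$
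Put $L=C_1S/h$. Then $L\geq N\rho$. Also $L=o(1)$, because $DW=o(1)$ and the center of the box is within distance $Ch$ of $\mathcal E$.

*Step 4: two long walls.* Let $T'=[a,t+Ah]\times I'$, which is a channel. Let $x^+$ be the point of its upper wall at time $t+Ah/2$. By (3.12), $w\geq cS$ somewhere in $T'\cap B_{h/4}(x^+)$. Both $w\mathbf 1_{T'}$ and $w-w\mathbf 1_{T'}$ are subharmonic in $B_{h/2}(x^+)$. So (2.3), applied to the first one, gives
$$\Delta w(K)\geq cS,\qquad K=\overline{T'}\cap B_{h/2}(x^+).$$
In $D$ we have $\Delta w\le\pi_1+C\,dx$ and $\pi_0\le2\,dx$. Hence the arcs that end in $K$ have mass at least $cS-Ch^2$.

Those with label in $I$ start after time $a$, so their mass is at most $CN\rho h$. The others have labels in the upper component of $\overline{I'}\setminus I$, whose length is at most $\eta h$. Among these, the arcs that start after time $t-L$ have mass at most $C\eta hL=CC_1\eta S$.

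We fix $\eta$ small and then $N$ large, so that these two families do not exhaust the mass. Some trajectory with label in the upper component of $\overline{I'}\setminus I$ then lies in $\mathcal E$ throughout $[t-L,\bar t\,]$, where $\bar t=t+(A/2-1)h$. The same holds for the lower component.

*Step 5: conclusion.* These two trajectories bound a channel that contains $\gamma_1$ and has width at most $2h$. By (3.13), $w\le Lh$ in it from time $t$ on. By (3.9),
$$w\le Lh+o(L^2)<L^2/72$$
in the whole channel, since $h/L\le20/N$. By (2.1) with radius $L/3$, $w$ vanishes in it for times in $[t-2L/3,\,t-L/3]$. We may now apply Lemma 3.5 with a base of length $L/3$. It shows that $w$ vanishes in the channel at time $\bar t-5C_0h=t$. This contradicts (3.11). ∎

**Proposition 3.10.** *Let $x_0\in\Gamma\cap D$ satisfy $\ell(x_0)=0$, $G(x)=o(|x-x_0|)$ and $\nu(B_\rho(x_0))=o(\rho)$. Then a truncation of $x_0+\{|t|<y\}$ is disjoint from $\Gamma$.*

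*Proof.* Let $x_0=0$. We prove (3.8) for $\mathcal A=\mathcal E$. Let $\gamma_0$ be the trajectory through $0$, and let $\gamma$ be the trajectory through a point of $\mathcal E\cap\sigma_\rho$.

Apply Lemma 3.9 to them for all $b\in[-3\rho,-\rho]$, and then (2.1) with radius $\rho/20$. At time $-(N+2)\rho$, all points between them at vertical distance more than $\rho/16$ from both are interior to $\mathcal E$. By Lemma 3.8, the trajectories of these points stay in $\mathcal E$ until time $3N\rho$, except for a set of labels of measure $o(\rho)$.

Choose two such trajectories, within $\rho/8$ of $\gamma_0$ and of $\gamma$ respectively. Apply Lemma 3.9 to them for $|b-N\rho|\le2\rho$. A second use of (2.1) gives $R_\rho\subset\mathcal E$. ∎

*Proof of Theorem 1.1.* The points where $u$ is not differentiable form a rectifiable set. The rest of $\Gamma$ is covered by countably many squares $Q$ as above. In each of them we may discard $\Sigma$.

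The points with $\ell>0$ belong to countably many sets $\Gamma_L$. Each of these is rectifiable by Lemma 2.2 applied to $w$, Proposition 3.6 and (R2).

The points with $\ell=0$ are covered by countably many neighborhoods $D$. In each $D$ they form a $\nu$-null set, so $\nu(B_\rho(x))=o(\rho)$ at $\mathcal H^1$-almost all of them, by (R1). We conclude by Lemma 2.2 applied to $G$, Proposition 3.10 and (R2). ∎

## 4. Higher dimensions

### 4.1. The dimension bound

The argument is related to Bourgain's estimate for harmonic measure [6]: a set of nearly full dimension forces a subharmonic function vanishing on it to decay too fast.

*Proof of Theorem 1.3.* Suppose that $\dim_{\mathcal H}\Gamma>n-\gamma$. By Frostman's lemma, there is a non-zero measure $\nu$, compactly supported in $\Gamma$, with $\nu(Q)\le s(Q)^{n-\gamma}$ for all dyadic cubes $Q$. Here $s(Q)$ is the side of $Q$. By (2.1), the quantity
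$$\Theta(Q)=\nu(Q)\,s(Q)^{3\gamma-n}\Big(\sup_{3Q}w\Big)^{-\gamma}$$
is bounded over all small dyadic cubes with $\nu(Q)>0$. Choose one at which $\Theta$ is at least $2^{-\gamma}$ times its supremum, and rescale it to $Q=[0,1)^n$.

After normalization, we obtain a probability measure $\nu$ on $Q$ and a continuous subharmonic function $0\le v\le1$ in $3Q$. The function $v$ vanishes on the support of $\nu$, and
$$\nu(Q')\le2^\gamma s(Q')^{n-3\gamma}\Big(\sup_{3Q'}v\Big)^\gamma\quad\text{for all dyadic }Q'\subset Q. \tag{4.1}$$

Suppose that such pairs $(\nu,v)$ exist for a sequence $\gamma\to0$. By (4.1), $\nu$ converges weakly to Lebesgue measure on $Q$. The convergence is strong in $H^{-1}$, because of the uniform bound $\nu(B_\rho)\le C\rho^{n-1}$. By Caccioppoli's inequality, $v$ is bounded in $H^1(2Q)$. Since $\int v\,d\nu=0$, it follows that $\int_Qv\to0$.

Fix a dyadic cube $Q_*$ of side $1/8$ such that $3Q_*$ is compactly contained in the interior of $Q$. By the mean value inequality, $\tau:=\sup_{3Q_*}v\to0$. On the other hand, summing (4.1) over the cubes of side $1/8$ gives
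$$1\le2^{10\gamma}\big(1-8^{-n}(1-\tau^\gamma)\big).$$
Thus $\tau^\gamma\geq1-C\gamma$, which keeps $\tau$ away from zero. This is a contradiction. ∎

### 4.2. The obstacle problem

We work in $\mathbb R^3$ with solutions of
$$V\geq0,\qquad\Delta V=f\,\mathbf 1_{\{V>0\}}, \tag{4.2}$$
where $f$ is bounded and $\inf f>0$. For a unit vector $p$, let $P_p(x)=\frac12(x\cdot p)_+^2$. We say that $V$ is *$\delta$-flat in $B_R(x)$ in the direction $p$* if $|V-P_p(\cdot-x)|\le\delta R^2$ in that ball. We recall some classical facts [8, 19].

* **(O1)** The Dirichlet problem in a ball is solvable for continuous non-negative data. Two solutions satisfy $\Delta(V_1-V_2)\geq f_1-f_2$ in $\{V_1>V_2\}$. If they agree on $\partial B_R$, then $|V_1-V_2|\le C_R\|f_1-f_2\|_{L^3}$. If moreover $f_1-f_2=\Delta\phi$, then $|V_1-V_2|\le2\|\phi\|_\infty$.
* **(O2)** If $x\in\overline{\{V>0\}}$, then $\sup_{B_\rho(x)}V\geq\rho^2\inf f/6$.
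* **(O3)** There are universal constants $\delta_0,c>0$ and a universal modulus $\omega$ with the following property. Let $f=1$, and let $V$ be $\delta_0$-flat in $B_R(x)$ in the direction $p$. Then $\partial\{V>0\}\cap B_{R/8}(x)$ contains a graph over a disc of radius $cR$. At each point $z$ of this graph there is a unit vector $p_z$ with $|p_z-p|\le1/4$ and $|V(z+\xi)-P_{p_z}(\xi)|\le\omega(|\xi|/R)|\xi|^2$.
* **(O4)** If $f=-\Delta d-1$ with $d\in C^{1,1}(B_s)$, then $|D^2(d+V)|\le C(1+\|D^2d\|_\infty+s^{-2}\|V\|_\infty)$ in $B_{3s/4}$.

### 4.3. One corrugation

A unit vector $p$ with $|p_1|\le1/2$ can be written as $p=(e-\beta e_1)/\sqrt{1+\beta^2}$, where $e\perp e_1$ is a unit vector and $|\beta|\le1$. We construct corrugated versions of $P_p$ by a conformal map followed by Baiocchi's transformation [4].

**Lemma 4.1.** *Let $A>0$. There are a smooth $1$-periodic function $\psi$ and a closed interval $J_0\subset(0,1)$ with rational endpoints such that*
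$$\psi(0)=\psi'(0)=0,\qquad m_*:=1+\psi''>0,\qquad\psi''=0\text{ near }J_0,$$
*and such that the following holds. For every $p$ as above, (4.2) with $f=m_*(x_1)$ has exactly one entire solution $V_p$ for which $V_p-P_p$ is bounded. Its positivity set is $\{x\cdot e>g_\beta(x_1)\}$, where $g_\beta(s)-\beta s$ is $1$-periodic and*
$$g_\beta'\geq4\ \text{ on }J_0,\qquad\int_{J_0}g_\beta'\geq A.$$
*The function $V_p$ is smooth up to its free boundary, uniformly in $p$, and depends continuously on $p$.*

*Proof.* Let $h$ be smooth, with $h'>0$, $h(\tau+1)=h(\tau)+1$, and $h'=1$ on $[0,1/2]$. Let $F$ be holomorphic in the upper half-plane, with $F(z)-z$ bounded and periodic and $\operatorname{Re}F=h$ on $\mathbb R$. On the real line,
$$\operatorname{Im}F'(\tau)=\text{p.v.}\int_{-1/2}^{1/2}h'(\tau')\cot\pi(\tau-\tau')\,d\tau'.$$
Let the mass of $h'$ in $(-1/2,0)$ concentrate at $0$. Then $\operatorname{Im}F'$ converges, locally uniformly in $(0,1/2)$, to
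$$\tfrac12\cot\pi\tau+\tfrac1\pi\log\tan\pi\tau.$$
This function tends to $+\infty$ at $0$ and is not integrable there. So we can fix $h$ and a closed interval $J_1\subset(0,1/2)$ on which $\operatorname{Im}F'\geq5$, and such that $\int_{J_1}(\operatorname{Im}F'-1)>A$.

Define $m_*$ by $m_*\circ h=1/h'$. It is periodic with mean $1$, so $m_*=1+\psi''$ with $\psi$ periodic. The function $\psi'$ has mean zero and is constant on $h([0,1/2])$. It therefore has a zero outside $h((0,1/2))+\mathbb Z$. After adding constants to $h$ and $\psi$, we may assume that $\psi(0)=\psi'(0)=0$ and $h(J_1)\subset(0,1)$. We obtain $J_0$ by shrinking $h(J_1)$ slightly.

Let $F_\beta(z)=F(z)+i\beta z$. Since $\operatorname{Re}F_\beta'>0$, it maps the half-plane conformally onto a domain $\{s+i\sigma:\sigma>g_\beta(s)\}$, where
$$g_\beta(h(\tau))=\operatorname{Im}F(\tau)+\beta\tau.$$
This gives the stated bounds on $g_\beta'$. Let $v=\operatorname{Im}F_\beta^{-1}$ in this domain, and $v=0$ outside. The flux of $v$ through the boundary is $d\tau=m_*(s)\,ds$. In other words, $\Delta v=\partial_\sigma(m_*\mathbf 1_{\{v>0\}})$. Therefore
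$$V_p(x)=\int_{-\infty}^{x\cdot e}v(x_1,\sigma)\,d\sigma$$
solves (4.2). After a translation in $\sigma$, the difference $v-(\sigma-\beta s)_+/(1+\beta^2)$ decays exponentially as $\sigma-\beta s\to+\infty$. Hence $V_p-P_p$ is bounded.

If $V$ is another such solution, then $|V-V_p|$ is bounded and subharmonic. By (O2), it vanishes in a half-space. The mean value inequality on large balls gives $\sup|V-V_p|\le\frac12\sup|V-V_p|$, so $V=V_p$. ∎

### 4.4. Iterating the corrugation

Let $J=J_0+\mathbb Z$. Fix a smooth $1$-periodic function $0\le\zeta\le1$ that equals $1$ near $J$ and is supported in $\{\psi''=0\}\setminus\mathbb Z$. Let $\epsilon>0$ be small, with $1/\epsilon$ a common multiple of the denominators of the endpoints of $J_0$. Put $s_k=x_1/\epsilon^k$ for even $k$, and $s_k=x_2/\epsilon^k$ for odd $k$. Define the $\mathbb Z^2$-periodic functions
$$\phi(x_1,x_2)=\psi(s_0)+\sum_{k\geq1}\epsilon^{2k}\psi(s_k)\,\zeta(s_{k-1})\prod_{j=0}^{k-2}\mathbf 1_J(s_j),\qquad m=1+\Delta\phi.$$

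Each term is $C^{1,1}$. Indeed, where one of its indicator functions jumps, either $s_k$ or $s_{k-1}$ is an integer. At a given point, let $j$ be the first index with $s_j\notin J$. Only the terms $j$ and $j+1$ contribute to $D^2\phi$, and a.e.
$$\Delta\phi=\psi''(s_j)+\psi''(s_{j+1})\zeta(s_j)+O(\epsilon^2),\qquad\psi''(s_j)\zeta(s_j)=0.$$
Thus, with constants independent of the small parameter $\epsilon$,
$$|D^2\phi|\le C,\qquad m\geq m_0:=\tfrac12\min m_*,\qquad|\phi-\psi(x_1)|\le C\epsilon^2. \tag{4.3}$$

Let $U_k=\{s_j\in J\text{ for all }j<k\}\subset\mathbb R^2$. The function $m$ is self-similar:
$$m(x_1,x_2)=m(x_1/\epsilon^k,\,x_2/\epsilon^k)\quad\text{a.e. in }U_k, \tag{4.4}$$
where the two arguments on the right are exchanged if $k$ is odd. We also regard $m$ as a function on $\mathbb R^3$ independent of $x_3$.

**Proposition 4.2 (Gain of area).** *One can choose $A$, then $\delta\in(0,m_0/100)$, and then $\eta\in(0,|J_0|/4)$, such that the following holds for all small $\epsilon$, with $R=\eta/\epsilon$. Let $V$ solve (4.2) with $f=m$. Suppose that $V$ is $2\delta$-flat in $B_R(x)$ in a direction $p$ with $|p_1|\le1/4$. Then $B_{R/4}(x)$ contains $2\epsilon^{-2}$ points $z^i$, at mutual distance at least $4\eta$, such that*

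* *$B_{2\eta}(z^i)\subset\{x_1\in J\}$;*
* *$V$ is $\delta/2$-flat in $B_\eta(z^i)$ in a direction $p^i$ with $|p^i_2|\le1/4$.*

*Proof.* In this proof $c$ denotes universal constants. We take $\delta\le\delta_0/3$. Let $\bar V$ solve (4.2) with $f=1$ and $\bar V=V$ on $\partial B_R(x)$. By (O1), $|V-\bar V|\le2\|\phi\|_\infty$. So $\bar V$ is $\delta_0$-flat when $\epsilon$ is small. Let $z$ be a point of the graph given by (O3) for $\bar V$. Then $|p_z\cdot e_1|\le1/2$. Let $V^z$ be the translate of $V_{p_z}$, in the corresponding direction $e$, that stays at bounded distance from $P_{p_z}(\cdot-z)$.

We claim that, for each fixed $K$,
$$\sup_{B_K(z)}|V-V^z|\to0\quad\text{as }\epsilon\to0,\text{ uniformly in }V\text{ and }z. \tag{4.5}$$
Along any sequence, periodicity allows us to assume that $z$ and $p_z$ converge. By (O3), $|V-P_{p_z}(\cdot-z)|\le2\|\phi\|_\infty+o(1)$ on compact sets. Also $\Delta V$ is bounded. So a subsequence converges locally uniformly to an entire function at bounded distance from the limit of $P_{p_z}(\cdot-z)$. By (4.3), $m\to m_*(x_1)$ weakly, and hence this function solves (4.2) with $f=m_*$. The uniqueness in Lemma 4.1 proves (4.5).

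Fix $K$ large, depending on $\psi$. In $B_{K/2}(z)$, the free boundary of $V^z$ contains at least $cK$ ribbons. Each is the product of the graph of $g_\beta$ over a component of $J$ with a segment of length $cK$, up to a translation. For small $\eta$, these ribbons contain at least $cAK^2/\eta^2$ points that are $4\eta$-separated and whose $2\eta$-neighborhoods lie in $\{x_1\in J\}$.

At these points $m_*=1$, and the normal is $(e-g_\beta'e_1)/(1+g_\beta'^2)^{1/2}$. Its second component has modulus at most $1/4$. If $\eta$ is small, $V^z$ is $\delta/4$-flat in this direction in the balls of radius $\eta$ around these points. By (4.5), $V$ is $\delta/2$-flat there when $\epsilon$ is small.

Finally, the graph in (O3) contains $c(R/K)^2$ points $z$ that are $2K$-separated. Altogether we obtain $cAR^2/\eta^2=cA\epsilon^{-2}$ points. Since $c$ is universal, we may choose $A=2/c$ at the outset. ∎

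### 4.5. The fractal solution

*Proof of Theorem 1.2.* It suffices to treat $n=3$, since adding variables on which $u$ does not depend raises the dimension of $\Gamma$ accordingly. Fix $A$, $\delta$, $\eta$ as in Proposition 4.2. We choose $\epsilon$ small, and then an integer $k_0$ large. Put $R_k=R\epsilon^k$ and $s=R_{k_0}$.

The set $U_{k_0}$ contains a square of side $|J_0|\epsilon^{k_0-1}>4s$. Let $y_0$ be its center, and let $x_0=(y_0,0)$.

*Step 1: an eikonal obstacle.* For $y\in\mathbb R^2$ near $y_0$, define
$$\varphi(y)=-\tfrac12|y-y_0|^2-\phi(y)+D\phi(y_0)\cdot y,\qquad q(y)=\Big(D\varphi(y),\sqrt{1-|D\varphi(y)|^2}\Big).$$
The field $q$ is Lipschitz and $q(y_0)=e_3$. So the map $\Xi(y,\tau)=(y,0)+\tau q(y)$ has derivative $I+O(s)$ in $B_{2s}(x_0)$. It is bi-Lipschitz there, and its image contains $B_s(x_0)$. Let $Y$ be the $y$-component of its inverse.

Define $d(\Xi(y,\tau))=\varphi(y)+\tau$. Since $|q|=1$, we have $q\cdot\partial_{y_i}\Xi=\partial_i\varphi$ and $q\cdot\partial_\tau\Xi=1$. Hence $Dd=q\circ Y$. In $B_s(x_0)$ this gives
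$$|Dd|=1,\qquad|D^2d|\le C,\qquad f:=-\Delta d-1=m\circ Y+O(s)\geq m_0/2.$$
Let $V$ solve (4.2) in $B_s(x_0)$ with this $f$ and with boundary values $P_{e_3}$. Set $u=d+V$. Then
$$-\Delta u=1+f\,\mathbf 1_{\{V=0\}}. \tag{4.6}$$

*Step 2: comparison with the model.* For $k\geq k_0$, call a ball $B_{R_k}(x)\subset B_s(x_0)$ *admissible* if the disc of radius $3R_k/2$ around $Y(x)$ lies in $U_k$. We describe the case of even $k$; for odd $k$, exchange the first two coordinates. Let $z_0=(\epsilon^{-k}Y(x),0)$. For $z\in B_R(z_0)$, put
$$\tilde V(z)=\epsilon^{-2k}V(x+\epsilon^k(z-z_0)),\qquad\tilde Y(z)=\epsilon^{-k}Y(x+\epsilon^k(z-z_0)).$$
By (4.4), $\tilde V$ solves (4.2) with right-hand side $\tilde f=m\circ\tilde Y+O(s)$.

The map $z\mapsto(\tilde Y(z),z_3)$ fixes $z_0$ and has derivative $I+O(s)$. Approximating $m$ in $L^3$ by continuous periodic functions, we see that $\|\tilde f-m\|_{L^3(B_R(z_0))}\to0$ as $k_0\to\infty$. The convergence is uniform over all admissible balls. Let $V^*$ solve (4.2) with right-hand side $m$ and with the boundary values of $\tilde V$. By (O1), for large $k_0$,
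$$|\tilde V-V^*|\le\tfrac12\delta\eta^2,\qquad|\tilde Y(z)-(z_1,z_2)|\le\tfrac12\eta\qquad\text{in }B_R(z_0). \tag{4.7}$$

The ball $B_s(x_0)$ is itself admissible. For this ball, (O1) gives $|V^*-P_{e_3}|\le2\|\phi\|_\infty$. Hence
$$|V-P_{e_3}|\le CR^{-2}s^2\quad\text{in }B_s(x_0), \tag{4.8}$$
with $C$ independent of $\epsilon$.

*Step 3: the gradient constraint.* We adapt Caffarelli's argument for directional monotonicity [8]. By (O4), $|D^2u|\le C$ in $B_{3s/4}(x_0)$. By (4.8) and interpolation, $|DV-(x_3)_+e_3|\le Cs/R$ there. Consider
$$w=\tfrac12(|Du|^2-1)=Dd\cdot DV+\tfrac12|DV|^2,\qquad\Phi=2sw-V.$$
In $B_{3s/4}(x_0)$ we have $\Phi\geq-C(R^{-1}+s)s^2$, and $\Phi=0$ on $\{V=0\}$. In $\{V>0\}$,
$$\Delta\Phi=2s|D^2u|^2-f\le-m_0/4.$$

Let $z\in B_{s/2}(x_0)$ with $V(z)>0$. The function $\Phi+m_0|x-z|^2/24$ is superharmonic in $\{V>0\}\cap B_{s/4}(z)$. It is non-negative on the boundary of this set if $R^{-1}+s$ is small. Hence $\Phi(z)\geq0$, that is, $w(z)\geq V(z)/(2s)>0$.

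Thus, in $\Omega=B_{s/2}(x_0)$, we have $|Du|>1$ on $\{V>0\}$ and $|Du|=1$ on $\{V=0\}$. Together with (4.6), this shows that $u\in C^{1,1}(\Omega)$ is a viscosity solution of (1.1), and that $\Gamma=\partial\{V>0\}\cap\Omega$.

*Step 4: a Cantor set in $\Gamma$.* Call an admissible ball of radius $R_k$ *good* if $V$ is $\delta$-flat in it in a direction $p$, where $|p_1|\le1/4$ if $k$ is even and $|p_2|\le1/4$ if $k$ is odd. By (4.8), $B_s(x_0)$ is good.

Given a good ball, (4.7) allows us to apply Proposition 4.2 to $V^*$. Using (4.7) once more, we see that the resulting balls correspond to good balls of radius $R_{k+1}$. So each good ball $B_{R_k}(x)$ contains $2\epsilon^{-2}$ good balls of radius $\epsilon R_k$, whose centers lie in $B_{R_k/4}(x)$ and are $4\epsilon R_k$-separated.

Let $\mathcal K\subset\Omega$ be the resulting Cantor set. Every good ball contains a point where $V>0$. By (O2) and $\delta<m_0/100$, it also contains an open set where $V=0$. So every good ball meets $\partial\{V>0\}$, and $\mathcal K\subset\Gamma$. The mass distribution principle gives
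$$\dim_{\mathcal H}\Gamma\geq\dim_{\mathcal H}\mathcal K\geq2+\frac{\log2}{\log(1/\epsilon)}>2.\qquad∎$$

**Remark 4.3.** Every point of $\mathcal K$ lies in the closure of the interior of $\mathcal E$. Thus the example remains non-rectifiable if the free boundary is defined as the common boundary of the two open phases.
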